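\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\E{\mathsf{E}}

\begin{document}

\title[Powers of the Hardy operator and of its dual]{Sharp $L^p$ comparison of the powers of the Hardy operator and of its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Hardy operator and $H^*$ its dual. We prove that for $f\ge0$, $1<p<\infty$ and every real $\nu\ge1$, the ratio $\|H^{*\nu}f\|_p/\|H^\nu f\|_p$ lies between $(p-1)^{\nu-1+1/p}$ and $(p-1)^\nu$, and that both bounds are sharp. The case $\nu=1$ is a theorem of Kolyada. The result extends to power weights, and we determine exactly which ones. The main tool is a reflection inequality valid for all log-concave kernels. We also find the best constants relating $\|Hf\|_p$ and $\|H^*f\|_p$ for multiply monotone and completely monotone functions.
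\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\mathcal M^+$ be the set of nonnegative measurable functions on $\R_+=(0,\infty)$. Throughout, $1<p<\infty$ and $p'=p/(p-1)$. For $f\in\mathcal M^+$ and $\nu>0$ put
$$
H^\nu f(x)=\frac1{\Gamma(\nu)\,x}\int_0^x\Big(\ln\frac xt\Big)^{\nu-1}f(t)\,dt
$$
and
$$
H^{*\nu}f(x)=\frac1{\Gamma(\nu)}\int_x^\infty\Big(\ln\frac tx\Big)^{\nu-1}f(t)\,\frac{dt}t.
$$
These are the powers of the Hardy operator $H=H^1$ and of its dual $H^*=H^{*1}$. Kolyada \cite{K1} proved that
\begin{equation}\label{kol}
(p-1)^{1/p}\|Hf\|_p\le\|H^*f\|_p\le(p-1)\|Hf\|_p\qquad(p\ge2),
\end{equation}
that both inequalities are reversed for $1<p\le2$, and that the constants are sharp. The inequality with the constant $(p-1)^{1/p}$ goes back to Bennett \cite{B}. Since $H$ and $H^*$ commute, $n$ applications of (\ref{kol}) give
$$
(p-1)^{n/p}\|H^nf\|_p\le\|H^{*n}f\|_p\le(p-1)^n\|H^nf\|_p\qquad(p\ge2).
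$$
For $p>2$ this lower constant is too small by a factor exponential in $n$, and iteration does not reach nonintegral orders. We shall prove that the sharp estimate, for every real $\nu\ge1$, is
\begin{equation}\label{unw}
(p-1)^{\nu-1/p'}\|H^\nu f\|_p\le\|H^{*\nu}f\|_p\le(p-1)^\nu\|H^\nu f\|_p\qquad(p\ge2),
\end{equation}
with both inequalities reversed for $1<p\le2$. In particular, the quotient of the two constants does not depend on $\nu$.

Estimate (\ref{unw}) is the case $a=0$ of our main theorem. For $-1<a<p-1$ write
$$
\|f\|_{p,a}=\Big(\int_0^\infty|f(x)|^px^a\,dx\Big)^{1/p},\qquad \rho=\frac{p-1-a}{1+a}.
$$

\begin{teo}\label{T1}
Let $f\in\mathcal M^+$, $1<p<\infty$ and $\nu\ge1$. Then
\begin{equation}\label{m1}
\rho^{\nu-1/p'}\|H^\nu f\|_{p,a}\le\|H^{*\nu}f\|_{p,a}\le\rho^\nu\|H^\nu f\|_{p,a}
\end{equation}
if $-1<a\le\min(0,p-2)$, and
\begin{equation}\label{m2}
\rho^\nu\|H^\nu f\|_{p,a}\le\|H^{*\nu}f\|_{p,a}\le\rho^{\nu-1/p'}\|H^\nu f\|_{p,a}
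\end{equation}
if $\max(0,p-2)\le a<p-1$. None of the constants can be improved.
\end{teo}

For $\nu=1$ the best constants were found for all $a\in(-1,p-1)$ by Strzelecki \cite[Theorem 2.2 and Corollary 2.4]{St}. His result contains the case $\nu=1$ of Theorem \ref{T1}, and we use that case below. The norms of $H^\nu$ and $H^{*\nu}$ are computed in \cite{Be}. Sharp comparisons of $H$ with $H^2$, of $H^*$ with $H^{*2}$, and of Ces\`aro means of different orders are studied in \cite{BBS,BM}. As far as we know, Theorem \ref{T1} is new for every $\nu>1$, apart from the Hilbert space case $p=2$ and the constant $\rho^\nu$ for integer $\nu$.

As in \cite{K1}, there is a formulation in terms of $H-I$. If $0\le f\in L^p$ and $\varphi=H^{*n}f$, then $H^nf=(H-I)^n\varphi$. Hence (\ref{unw}) gives the sharp relations between $\|\varphi\|_p$ and $\|(H-I)^n\varphi\|_p$ for such $\varphi$.

The hypotheses of Theorem \ref{T1} are not imposed by the method. Note that the kernels of $H^\nu$ and $H^{*\nu}$ are locally $p$-integrable only when $\nu>1/p'$.

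\begin{prop}\label{P}
Let $p\ne2$. Assume that either

{\rm(i)} $\nu\ge1$ and $a$ lies strictly between $0$ and $p-2$, or

{\rm(ii)} $1/p'<\nu<1$ and $a=0$.

\noindent Then the ratio $\|H^{*\nu}f\|_{p,a}/\|H^\nu f\|_{p,a}$, $f\in\mathcal M^+$, takes values on both sides of $\rho^{\nu-1/p'}$. Thus neither {\rm(\ref{m1})} nor {\rm(\ref{m2})} holds.
\end{prop}

We do not determine the best constants in these excluded ranges.

The constant $\rho^{\nu-1/p'}$ comes from a general property of convolutions. Recall that $G$ is log-concave if $G=e^{-V}$, where $V$ is convex with values in $(-\infty,+\infty]$.

\begin{teo}\label{T2}
Let $G$ be an integrable log-concave function on $\R$, let $\mu$ be a finite nonnegative Borel measure on $\R$, and set
$$
J(c)=\int_\R\Big(\int_\R G(s-cx)\,d\mu(x)\Big)^p ds.
$$
Then $J(\rho)\le J(-1)$ if $p\ge2$ and $\rho\ge p-1$, and $J(\rho)\ge J(-1)$ if $1<p\le2$ and $0<\rho\le p-1$. In both cases the threshold $p-1$ is optimal.
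\end{teo}

For $G(s)=e^{-s}\chi_{\R_+}(s)$ and $\rho=p-1$ this is equivalent to the inequality of Bennett and Kolyada with the constant $(p-1)^{1/p}$.

Our last result improves that constant on cones of monotone functions. For nonincreasing $f$ it can be replaced by $((p-1)\Gamma(p))^{1/p}$. This is due to Boza and Soria \cite{BS} for integer $p$ and to Kolyada \cite{K2} for real $p$. It is the case $K=\chi_{(0,1)}$ of the following theorem.

\begin{teo}\label{T3}
Let $K$ be a nonincreasing log-concave function on $\R_+$ with $0<\int K<\infty$, and put $C_K=\|H^*K\|_p/\|HK\|_p$. Let
$$
f(x)=\int_0^\infty K(x/t)\,d\mu(t),
$$
where $\mu$ is a nonnegative Radon measure on $\R_+$. Then
\begin{equation}\label{m3}
C_K\|Hf\|_p\le\|H^*f\|_p\le(p-1)\|Hf\|_p
\end{equation}
if $p\ge2$, and both inequalities are reversed if $1<p\le2$. The constants are sharp for every $K$.
\end{teo}

By Williamson's theorem \cite{W}, the choice $K(x)=(1-x)_+^{m-1}$ gives all $m$-times monotone functions vanishing at infinity. By Bernstein's theorem, $K(x)=e^{-x}$ gives all completely monotone functions vanishing at infinity.

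\section{Proofs of main results}

We write $q=p-1$ and distinguish two cases:
$$
{\rm(I)}\quad q\ge1,\ \ \rho\ge q;\qquad\qquad{\rm(II)}\quad q\le1,\ \ 0<\rho\le q.
$$

\medskip

{\it Proof of Theorem \ref{T2}.} By Minkowski's inequality, $J(c)$ depends continuously on $G\in L^p$, and on $\mu$ with respect to total variation. Also, mollifying $\mu$ amounts to mollifying the inner integral in $J(c)$. So we may assume that $d\mu=m(x)\,dx$ with $m$ continuous and compactly supported.

Let $G=e^{-V}$ with $\int G>0$. Integrability implies that $V(s)\ge c_0|s|-c_1$ for some $c_0>0$. For $n\ge c_0$ the functions $\inf_t\,(V(t)+n|s-t|)$ are convex and Lipschitz, obey the same lower bound, and increase to $V$ almost everywhere. After mollifying them, we may assume that $V$ is smooth and $V'$ is bounded.

As in \cite{K1}, we begin with the identity
$$
\Big(\int_\R h\Big)^p=p\int_\R h(x)\Big(\int_{-\infty}^xh\Big)^q dx\qquad(h\ge0).
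$$
Apply it to $h(x)=G(s-cx)m(x)$, integrate in $s$, and substitute $r=s-cx$. We get
$$
J(c)=p\int_\R m(x)\int_\R G(r)\Big(\int_0^\infty G(r+cz)\,m(x-z)\,dz\Big)^q dr\,dx.
$$
It is therefore enough to prove that, for every nonzero finite measure $\omega\ge0$ with compact support in $[0,\infty)$,
\begin{equation}\label{one}
\int_\R G(r)\Big(\int G(r+\rho z)\,d\omega(z)\Big)^q dr\le\int_\R G(r)\Big(\int G(r-z)\,d\omega(z)\Big)^q dr
\end{equation}
in case (I), and that the opposite inequality holds in case (II).

For $0\le t\le1$ set
$$
\Psi=V(r-tz)+V(r+\rho(1-t)z)-V(r),\qquad M=\int e^{-\Psi}\,d\omega(z),
$$
$$
W=G(r)M^q,\qquad N(t)=\int_\R W\,dr.
$$
The left side of (\ref{one}) is $N(0)$ and the right side is $N(1)$. The difference $\Psi-V(r)$ and the derivatives $\Psi_r$, $\Psi_t$ are bounded for $z$ in the support of $\omega$. Hence $W$ is comparable to $G^p$, which decays exponentially. This justifies the differentiations and the integration by parts below.

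For fixed $t$ and $r$, let $\E$ denote the mean with respect to the probability measure $M^{-1}e^{-\Psi}d\omega(z)$. Put $L=V'(r)$ and
$$
X=V'(r)-V'(r-tz),\qquad Y=V'(r+\rho(1-t)z)-V'(r).
$$
By convexity, $X$ and $Y$ are nonnegative nondecreasing functions of $z\ge0$. We have
$$
\Psi_r=L-X+Y,\qquad\Psi_t=-z\big((1+\rho)L-X+\rho Y\big).
$$
Consequently,
\begin{equation}\label{N1}
N'(t)=q\int_\R W\big[(1+\rho)L\,\E z-\E(zX)+\rho\,\E(zY)\big]\,dr.
\end{equation}
The $r$-derivative of the function $W\,\E z=GM^{q-1}\int ze^{-\Psi}d\omega$ has integral zero. This gives
$$
p\int_\R WL\,\E z\,dr=\int_\R W\big[(q-1)\,\E z\,(\E X-\E Y)+\E(zX)-\E(zY)\big]\,dr.
$$
We use this to eliminate $L$ from (\ref{N1}). Since $q\rho-1=(1+\rho)(q-1)+(\rho-q)$, the result is
$$
\begin{aligned}
\frac pq\,N'(t)={}&(1+\rho)(q-1)\int_\R W\big[\E z\,\E X+\E(zY)-\E z\,\E Y\big]\,dr\\
&+(\rho-q)\int_\R W\,\E\big(z(X+Y)\big)\,dr.
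\end{aligned}
$$
By Chebyshev's integral inequality, $\E(zY)\ge\E z\,\E Y$. Thus both integrals are nonnegative. It follows that $N'\ge0$ in case (I) and $N'\le0$ in case (II), as required. The optimality of the threshold is shown in the proof of Proposition \ref{P}. \qed

\medskip

{\it Proof of Theorem \ref{T1}.} Put
$$
\alpha=\frac{1+a}p,\qquad\beta=1-\alpha,\qquad F(s)=e^{\alpha s}f(e^s).
$$
Then $\rho=\beta/\alpha$ and $\|f\|_{p,a}=\|F\|_{L^p(\R)}$. Under this substitution $H^\nu$ and $H^{*\nu}$ become the convolution operators
$$
A^\nu F(s)=\int_0^\infty\frac{r^{\nu-1}e^{-\beta r}}{\Gamma(\nu)}F(s-r)\,dr,\quad
B^\nu F(s)=\int_0^\infty\frac{r^{\nu-1}e^{-\alpha r}}{\Gamma(\nu)}F(s+r)\,dr.
$$
Replacing $F(s)$ by $F(-s)$ and $a$ by $p-2-a$ interchanges the norms of these two functions and replaces $\rho$ by $1/\rho$. So it interchanges (\ref{m1}) and (\ref{m2}). Since $a\le0$ is equivalent to $\rho\ge q$, it suffices to prove (\ref{m1}) in case (I) and (\ref{m2}) in case (II). By monotone convergence, we may assume that $F$ is bounded and compactly supported.

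We start with the constant $\rho^{\nu-1/p'}$. Let
\begin{equation}\label{G}
G(s)=s^{\nu-1}e^{-s}\chi_{\R_+}(s),
\end{equation}
and let $\mu$ be the image of $F(u)\,du$ under the map $u\mapsto\alpha u$. A linear change of variable gives
\begin{equation}\label{AB}
\|A^\nu F\|_p^p=\frac{\beta^{q-p\nu}}{\Gamma(\nu)^p}\,J(\rho),\qquad
\|B^\nu F\|_p^p=\frac{\alpha^{q-p\nu}}{\Gamma(\nu)^p}\,J(-1).
\end{equation}
Since $\nu\ge1$, the function $G$ is log-concave. Theorem \ref{T2} now yields the first inequality in (\ref{m1}) and the second inequality in (\ref{m2}).

We turn to the constant $\rho^\nu$. The known case $\nu=1$ (\cite{K1} for $a=0$, \cite{St} in general) states that for all measurable $F_1\ge0$
\begin{equation}\label{nu1}
\|BF_1\|_p\le\rho\|AF_1\|_p
\end{equation}
in case (I), with the opposite inequality in case (II). Let $\theta=\nu-1>0$ and $\Phi=BF$. We shall show that
\begin{equation}\label{frac}
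\|B^\theta\Phi\|_p\le\rho^\theta\|A^\theta\Phi\|_p
\end{equation}
in case (I), again with the opposite inequality in case (II). This is enough, because $B^\theta\Phi=B^\nu F$ and $A^\theta\Phi=B(A^\theta F)$, so that (\ref{nu1}) applies with $F_1=A^\theta F$.

The operators $P_\tau=\beta^\tau A^\tau$ and $Q_\tau=\alpha^\tau B^\tau$, with $P_0=Q_0=I$, are convolutions with gamma distributions. They form two commuting strongly continuous contraction semigroups on $L^p(\R)$. Set
$$
g_\tau=Q_\tau P_{\theta-\tau}\Phi\qquad(0\le\tau\le\theta).
$$
Inequality (\ref{frac}) says that $\|g_\theta\|_p\le\|g_0\|_p$.

We have $\Phi'=\alpha\Phi-F\in L^p$, whence $\|\Phi(\cdot\pm r)-\Phi\|_p\le r\|\Phi'\|_p$. Also,
$$
\frac{P_h\Phi-\Phi}h=\frac{\beta^h}{\Gamma(1+h)}\int_0^\infty\big(\Phi(\cdot-r)-\Phi\big)\,r^{h-1}e^{-\beta r}\,dr,
$$
and there is a similar formula for $Q_h$. Since
$$
g_{\tau+h}-g_\tau=Q_\tau P_{\theta-\tau-h}(Q_h-P_h)\Phi,
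$$
dominated convergence shows that $g=g_\tau$ has the following right derivative in $L^p$ with respect to $\tau$:
$$
\int_0^\infty\Big[\big(g(\cdot+r)-g\big)e^{-\alpha r}-\big(g(\cdot-r)-g\big)e^{-\beta r}\Big]\frac{dr}r.
$$
Hence the continuous function $\tau\mapsto\|g_\tau\|_p^p$ has right derivative $p\int_0^\infty S(r)\,dr/r$, where
$$
\begin{aligned}
S(r)={}&\int_\R\big[e^{-\alpha r}g(s)^qg(s+r)-e^{-\beta r}g(s)g(s+r)^q\big]\,ds\\
&-(e^{-\alpha r}-e^{-\beta r})\|g\|_p^p.
\end{aligned}
$$

The function $e^{-\alpha s}\Phi(s)$ is nonincreasing, and convolution with a nonnegative kernel preserves this property. Thus $g(s+r)\le e^{\alpha r}g(s)$ for $r>0$. Fix $r$. On the set $\{g>0\}$ define $u(s)=(g(s+r)/g(s))^p$. Then
$$
0\le u\le e^{p\alpha r},\qquad\int_{\{g>0\}}u\,g^p\,ds=\|g\|_p^p,
$$
and
$$
S(r)=\int_{\{g>0\}}\big(k(u)-k(1)\big)g^p\,ds,\qquad k(u)=e^{-\alpha r}u^{1/p}-e^{-\beta r}u^{1/p'}.
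$$
Further,
$$
k''(u)=\frac{u^{1/p-2}e^{-\beta r}}{pp'}\big(u^{(p-2)/p}-e^{(\beta-\alpha)r}\big).
$$
In case (I) we have $\beta\ge q\alpha$, and so
$$
u^{(p-2)/p}\le e^{(p-2)\alpha r}\le e^{(\beta-\alpha)r}\qquad(0<u\le e^{p\alpha r}).
$$
Therefore $k$ is concave on $[0,e^{p\alpha r}]$, and Jensen's inequality gives $S(r)\le0$. In case (II) both displayed inequalities are reversed, so $k$ is convex and $S(r)\ge0$. This proves (\ref{frac}) in case (I) and its reverse in case (II).

Finally, we check that the constants are sharp. If $F=\e^{-1}\chi_{[0,\e]}$ and $\e\to0$, then $J(\rho)$ and $J(-1)$ both tend to $\|G\|_p^p$. By (\ref{AB}), the ratio $\|B^\nu F\|_p/\|A^\nu F\|_p$ tends to $\rho^{\nu-1/p'}$. Next, for any nonnegative $\kappa\in L^1(\R)$, Minkowski's inequality gives
$$
\big\|\kappa*\chi_{[0,R]}-\|\kappa\|_1\chi_{[0,R]}\big\|_p\le\int_\R\kappa(r)\big(2\min(|r|,R)\big)^{1/p}dr=o(R^{1/p}).
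$$
Thus
\begin{equation}\label{fol}
\lim_{R\to\infty}R^{-1/p}\|\kappa*\chi_{[0,R]}\|_p=\|\kappa\|_1.
\end{equation}
The kernels of $A^\nu$ and $B^\nu$ have integrals $\beta^{-\nu}$ and $\alpha^{-\nu}$. So for $F=\chi_{[0,R]}$ the ratio tends to $\rho^\nu$. \qed

\medskip

{\it Proof of Proposition \ref{P}.} Let $G$ be given by (\ref{G}). Then $G\in L^p$, and (\ref{AB}) remains valid. We must show that $J(\rho)-J(-1)$ takes both signs. Since $\mu$ can be mollified, we may use atomic measures. Take $\mu=\delta_0+\e\delta_x$. As $\e\to0+$,
$$
J(\rho)-J(-1)=p\e\,\Delta(x)+o(\e),\qquad\Delta(x)=T(-\rho x)-T(x),
$$
where $T(z)=\int G(s)^qG(s+z)\,ds$. Put $\lambda=1-\nu$. For $z\ge0$,
\begin{equation}\label{T}
\begin{aligned}
T(z)&=e^{-z}\int_0^\infty s^{-q\lambda}(s+z)^{-\lambda}e^{-ps}\,ds,\\
T(-z)&=e^{-qz}\int_0^\infty s^{-\lambda}(s+z)^{-q\lambda}e^{-ps}\,ds.
\end{aligned}
\end{equation}
Hence $\ln T(z)\sim-z$ and $\ln T(-z)\sim-qz$ as $z\to+\infty$. It follows that $\Delta(x)$ has the sign of $1/q-\rho$ as $x\to+\infty$, and the sign of $q-\rho$ as $x\to-\infty$, whenever these numbers are nonzero. The second statement, with $\nu=1$, shows that the threshold in Theorem \ref{T2} is optimal. In case (i), $\rho$ lies strictly between $q$ and $1/q$, so the two signs are opposite and we are done.

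In case (ii), $\rho=q$ and $0<\lambda<1/p$. For large positive $x$, the sign of $\Delta(x)$ is that of $1-q$. We show that $\Delta(-z)$ has the sign of $q-1$ for small $z>0$. Set $\gamma=1-p\lambda\in(0,1)$. If $b,d>0$ and $b+d=p\lambda$, integration by parts gives
$$
\int_0^\infty s^{-b}\big(s^{-d}-(1+s)^{-d}\big)\,ds=\frac d\gamma\int_0^\infty\frac{s^{-b}\,ds}{(1+s)^{d+1}}=\frac{\Gamma(p\lambda)\Gamma(1-b)}{\gamma\,\Gamma(d)}.
$$
Rescaling $s$ by $z$ in (\ref{T}), we find that $T(0)-T(\pm z)\sim c_\pm z^\gamma$ as $z\to0+$, where $c_\pm>0$ and
$$
\frac{c_-}{c_+}=\frac{\Gamma(\lambda)\Gamma(1-\lambda)}{\Gamma(q\lambda)\Gamma(1-q\lambda)}=\frac{\sin\pi q\lambda}{\sin\pi\lambda}.
$$
Thus $\Delta(-z)=(c_--q^\gamma c_+)z^\gamma+o(z^\gamma)$, and the coefficient has the sign of
$$
\ell(\lambda)=\ln\frac{\sin\pi q\lambda}{\sin\pi\lambda}-(1-p\lambda)\ln q.
$$
We have $\ell(0+)=\ell(1/p)=0$ and
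$$
\ell''(\lambda)=\pi^2\Big(\frac1{\sin^2\pi\lambda}-\frac{q^2}{\sin^2\pi q\lambda}\Big).
$$
Since $(\sin t)/t$ strictly decreases on $(0,\pi)$, the sign of $\ell''$ is that of $1-q$. Hence $\ell$ has the sign of $q-1$ on $(0,1/p)$. \qed

\medskip

The last proof uses an auxiliary function of Bellman type. The method of \cite{St} corresponds to taking the function $b$ below to be constant. The counting of sign changes is a familiar device from total positivity \cite{Ka}.

\medskip

{\it Proof of Theorem \ref{T3}.} The inequalities with the constant $p-1$ are those of \cite{K1}, and for $p=2$ there is nothing else to prove. The constant $C_K$ is attained at $f=K$. For the sharpness of $p-1$, take $d\mu=t^{-1-1/p}\chi_{[1,e^R]}\,dt$. In the notation of the proof of Theorem \ref{T1}, with $a=0$, we have $F=\kappa*\chi_{[0,R]}$, where $\kappa(s)=e^{s/p}K(e^s)$ is integrable. By (\ref{fol}), applied to $A\kappa$ and $B\kappa$, the ratio $\|H^*f\|_p/\|Hf\|_p$ tends to $p-1$.

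Now let $p\ne2$ and $\sigma=\operatorname{sign}(p-2)$. We have to prove that
\begin{equation}\label{goal}
\sigma\big(\|H^*f\|_p^p-C_K^p\|Hf\|_p^p\big)\ge0.
\end{equation}
By monotone convergence, we may assume that $\mu\ne0$ has compact support in $\R_+$. The left side of (\ref{goal}) then depends continuously on $K\in L^p$. Approximate $K(|x|)$ as in the proof of Theorem \ref{T2}, using an even mollifier, and multiply by $e^{-\e x}$. This allows us to assume that $K=e^{-V}$, with $V$ smooth on $[0,\infty)$, $V'>0$ bounded, and $V''\ge0$.

A dot will denote the operator $x\,d/dx$. The function $\psi=\dot V$ satisfies $\dot\psi\ge\psi>0$. Put
$$
\xi=\frac{HK}K=\int_0^1e^{V(x)-V(xt)}\,dt,\qquad\eta=\frac{H^*K}K=\int_1^\infty e^{V(x)-V(xt)}\,\frac{dt}t.
$$
Since $\psi$ strictly increases, $\dot\xi>0$ and $\dot\eta<0$. Moreover, $\xi$ runs from $1$ to $\infty$, and $\eta(0+)=\infty$. Direct differentiation gives
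$$
\dot\xi=1-\xi+\psi\xi,\qquad\dot\eta=\psi\eta-1.
$$
In particular, $\dot\xi\le\psi\xi\le\dot\psi\xi$, and therefore
$$
\dot\xi\ddot\eta-\dot\eta\ddot\xi=\dot\psi\,\dot\xi\,\eta-\dot\eta\,(\dot\psi\xi-\dot\xi)>0.
$$
Thus $\eta=\Theta(\xi)$, where $\Theta$ is convex and decreasing on $(1,\infty)$.

Set
$$
w=HK+H^*K,\quad y=\frac{HK}w,\qquad W=Hf+H^*f,\quad Y=\frac{Hf}W.
$$
Then
\begin{equation}\label{ode}
\dot W=-YW,\qquad\dot Y=\frac fW-Y(1-Y),
\end{equation}
and the same equations hold for $w$, $y$, $K$. Both $w$ and $W$ are comparable to $\ln(1/x)$ near $0$ and to $1/x$ near $\infty$. The function $y=\xi/(\xi+\eta)$ is an increasing diffeomorphism of $\R_+$ onto $(0,1)$. So we can write $\dot y=\Lambda(y)$. We claim that
\begin{equation}\label{speed}
\dot Y\le\Lambda(Y).
\end{equation}
Fix $x$. The point $(Hf(x),H^*f(x))/f(x)$ is the mean of the points $(\xi(x/t),\eta(x/t))$ with respect to the probability measure $K(x/t)\,d\mu(t)/f(x)$. Hence it lies on or above the graph of $\Theta$. Choose $\tau$ with $y(\tau)=Y(x)$. The point in question is a multiple of $(\xi(\tau),\eta(\tau))$, and the factor is at least $1$ because $\Theta$ decreases. Thus $f(x)/W(x)\le K(\tau)/w(\tau)$, and (\ref{speed}) follows from (\ref{ode}).

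Let $c(u)=(1-u)^p-C_K^pu^p$, so that $\int_0^\infty w^pc(y)\,dx=0$. Define $b\in C^1(0,1)$ by
$$
x\,w(x)^p\,b(y(x))=\int_0^xw^pc(y)\,dt=-\int_x^\infty w^pc(y)\,dt.
$$
The behaviour of $w$ at $0$ and $\infty$ shows that $b$ is bounded. Since $(xw^p)'=w^p(1-py)$, differentiation gives
\begin{equation}\label{b}
(1-pu)\,b(u)+\Lambda(u)\,b'(u)=c(u)\qquad(0<u<1).
\end{equation}

We show that $\sigma b$ is nondecreasing. For $k\in\R$ put
$$
h_k(u)=\sigma\big(c(u)-k(1-pu)\big).
$$
Then
\begin{equation}\label{hk}
\sigma xw^p\,(b(y)-k)=\int_0^xw^ph_k(y)\,dt,\qquad\int_0^\infty w^ph_k(y)\,dt=0.
\end{equation}
The function $h_k''=\sigma c''$ changes sign exactly once on $(0,1)$, from plus to minus. Since $h_1(0)=h_1'(0)=0$, the function $h_1$ is positive near $0$ and changes sign at most once. By (\ref{hk}), $\sigma b\ge\sigma$.

Suppose that $\sigma b(y(x_1))>\sigma k>\sigma b(y(x_2))$ for some $k$ and some $x_1<x_2$. Then $\sigma k>\sigma$, so $h_k(0)<0$. By (\ref{hk}), the integrals of $w^ph_k(y)$ over $(0,x_1)$, $(x_1,x_2)$ and $(x_2,\infty)$ are positive, negative and positive, respectively. So $h_k$ takes the signs $-,+,-,+$ at four successive points. This forces $h_k''$ to be negative at some point and positive at a later one, a contradiction. Hence $\sigma b'\ge0$.

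By (\ref{ode}), (\ref{b}) and (\ref{speed}),
$$
\sigma\Big(W^pc(Y)-\big(xW^pb(Y)\big)'\Big)=W^p\,\sigma b'(Y)\,\big(\Lambda(Y)-\dot Y\big)\ge0.
$$
Here $W^pc(Y)=(H^*f)^p-C_K^p(Hf)^p$, and $xW^pb(Y)$ tends to zero at $0$ and at $\infty$. Integrating over $\R_+$, we obtain (\ref{goal}). \qed

\end{document}
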